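# Non-loose unknots in the three-sphere: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vogel's classification theorem states that every non-loose Legendrian unknot in $S^3$ is isotopic to exactly one of two standard knots with the same classical invariants. We give a one-page proof that the two standard knots are not isotopic. We show that the other half of the statement is false, and we prove the correct classification. For each admissible pair of invariants, the isotopy classes form a free orbit of the contact mapping class group, and this group is infinite dihedral.

## 1. Introduction

Contact structures are positive and cooriented, and contactomorphisms preserve the coorientation. Knots are oriented, $\bar K$ is $K$ reversed, and $\simeq$ denotes Legendrian isotopy. A knot in an overtwisted manifold is *non-loose* if its complement is tight. We write $G(\xi)$ for the group of contact isotopy classes of contactomorphisms of $(S^3,\xi)$.

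On $S^3\subset\mathbb C^2$ put $\lambda_j=\operatorname{Im}(\bar z_j\,dz_j)$, $\lambda_\pm=\lambda_1\pm\lambda_2$ and $m=|z_1|^2-|z_2|^2$. Define
$$\alpha_{-1}=2m\lambda_+-\lambda_-,\qquad L=\{z_1=z_2\},\qquad \psi(z_1,z_2)=(\bar z_2,\bar z_1).$$
Then $\xi_{-1}=\ker\alpha_{-1}$ is the usual torus-invariant model of the overtwisted structure with Hopf invariant $-1$. The involution $\psi$ preserves $\alpha_{-1}$ and maps the Legendrian Hopf fibre $L$ to $\bar L$.

### Previous results

Dymara [Dy] showed that $L$ is non-loose. She also defined a surjection $\delta\colon G(\xi)\to\mathbb Z/2$ for every overtwisted $\xi$. Eliashberg and Fraser [EF] classified non-loose unknots up to contactomorphism; see also [Et].

The main theorem of Vogel [Vo] makes two assertions about a non-loose unknot $K$:

- **(V1)** $K\not\simeq\psi K$.
- **(V2)** Every non-loose unknot with the same $\mathrm{tb}$ and $\mathrm{rot}$ is isotopic to $K$ or to $\psi K$.

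He also states, attributing the result to Chekanov, that $G(\xi_{-1})=\mathbb Z/2\oplus\mathbb Z/2$ and that $G(\xi)=\mathbb Z/2$ for all other overtwisted $\xi$. I know of no written proof other than Vogel's. These results are quoted in recent work such as [Fe, FFPS].

### What is new

**Theorem A.** *Let $K$ be a non-loose unknot in $(S^3,\xi_{-1})$. Then $g\mapsto gK$ is a bijection from $G(\xi_{-1})$ to the set of Legendrian isotopy classes of non-loose unknots with the invariants of $K$. Moreover $\delta(\psi)=1$. In particular (V1) holds.*

Vogel proves (V1) by analysing three-parameter families of characteristic foliations. The proof in Section 2 uses only a tight solid torus and one framed torus.

Theorem A already shows that (V2) is incompatible with $G(\xi_{-1})$ having order four. In fact both claims fail.

**Theorem B.** *The group $G(\xi_{-1})$ is the free product $\mathbb Z/2*\mathbb Z/2$. It is generated by $\psi$ and by an element $\varphi$ that fixes an overtwisted disc and has $\delta(\varphi)=1$. For every other overtwisted structure on $S^3$, $G(\xi)=\mathbb Z/2$.*

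**Corollary.** *Let $K$ be a non-loose unknot. Every non-loose unknot with the same invariants is Legendrian isotopic to exactly one of the knots*
$$(\psi\varphi)^jK,\qquad (\psi\varphi)^j\psi K\qquad (j\in\mathbb Z).$$

So I do not prove Vogel's theorem as stated, because (V2) is false: $\varphi K$ is a counterexample. The conflict is visible in [Vo, §4.3]. There, relying on [Vo, §3.3], a contactomorphism with $\delta=1$ is assumed to fix a neighbourhood of $L$ pointwise. By Lemma 1 below there is no such map.

**Credit for ideas.** Counting special spheres in families of sweepouts is Vogel's idea. It builds on Giroux's proof of Bennequin's theorem [Gi2, Ma]. Vogel counts modulo 2; the new point is that Theorem A supplies signs. Vogel also used an Arf invariant to find a map with $\delta=1$ that reverses $L$. Arguments like that of Lemma 1 appear for tight manifolds in [FMP, Mi]. No result of [Vo] is used.

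## 2. Proof of Theorem A

Besides Gray stability and contact isotopy extension, we use three known results.

**(H)** [Ha] $\mathrm{Diff}^+(S^3)$ is homotopy equivalent to $SO(4)$. The compactly supported diffeomorphisms of an open 3-ball form a connected group.

**(EF)** [EF; Et, §2.2; EMM, §1.2] Among overtwisted structures on $S^3$, only $\xi_{-1}$ has non-loose unknots. Their invariants are $(\mathrm{tb},\mathrm{rot})=(n,\pm(n-1))$ with $n\ge1$. Two with equal invariants are related by a contactomorphism. Stabilising one $n-1$ times with sign $\mp$ gives a non-loose unknot with invariants $(1,0)$.

**(ST)** Let $V$ be a tight solid torus whose boundary is convex with two longitudinal dividing curves. Then $V$ is a standard neighbourhood of any Legendrian core whose contact framing is given by the dividing curves [Gi2, Ho1]. Every contactomorphism supported in the interior of $V$ is isotopic to the identity through such maps ([GM, Corollary 2.8] with base a disc; see also [FMP]).

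**Lemma 1.** *If $K$ is a non-loose unknot and $gK\simeq K$, then $g=1$ in $G(\xi_{-1})$.*

*Proof.* Stabilisation commutes with $g$, so by (EF) we may assume $\mathrm{tb}(K)=1$. After a contact isotopy, $g$ fixes $K$ pointwise.

Identify a neighbourhood of $K$ with a neighbourhood of the zero section in $J^1S^1$. Conjugating by fibre dilations deforms the germ of $g$ to a map
$$(q,p,z)\mapsto(q,\;cp+c'z,\;cz),\qquad c=c(q)>0,$$
and this deforms to the identity. Cutting off the contact Hamiltonians, we make $g$ the identity near $K$.

Now $g$ is supported in the complement $V$ of a small standard neighbourhood of $K$. This is a tight solid torus. Since $\mathrm{tb}(K)=1$, each of its two dividing curves meets its meridian once. Apply (ST). ∎

Together with (EF), this gives the bijection in Theorem A.

**Dymara's invariant.** Let $\xi$ be a contact structure on $S^3$. In a framing of $TS^3$ that makes $\xi$ constant, the fundamental group of the space of plane fields at $\xi$ is $\pi_4(S^2)=\mathbb Z/2$. The same holds for plane fields fixed near a ball.

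Given a contactomorphism $g$, choose a smooth isotopy $g_s$ from the identity to $g$. Let $\delta(g)$ be the class of the loop $(g_s)_*\xi$.

This does not depend on the isotopy. By (H), $\pi_1\mathrm{Diff}^+(S^3)$ is generated by conjugation of the unit quaternions by $e^{i\theta}$, $0\le\theta\le\pi$. That loop fixes the vector fields $q\mapsto q^{k+1}iq^{-k}$, whose normal plane fields represent all homotopy classes. So $\delta\colon G(\xi)\to\mathbb Z/2$ is a well-defined homomorphism.

**Lemma 2.** $\delta(\psi)=1$.

*Proof.* Consider the forms
$$\eta_u=u^2\lambda_-+(1-u^2)(\alpha_{-1}+u\,dm),\qquad -1\le u\le1.$$
We have $\eta_0=\alpha_{-1}$, $\eta_{\pm1}=\lambda_-$ and $\psi_*\eta_u=\eta_{-u}$. These forms vanish nowhere. Indeed $\eta_u=\lambda_-$ on the circles $m=\pm1$, and elsewhere $\eta_u(\nabla m)\ne0$ for $0<|u|<1$.

In the coordinates $(z_1,\bar z_2)$, the form $\lambda_-$ is the standard one and $\psi$ is unitary. Join the identity to $\psi$ by unitary maps $\psi_s$; they preserve $\lambda_-$. The square $(\psi_s)_*\eta_u$, $0\le s,u\le1$, shows that $\delta(\psi)$ is the class of the loop $\eta$.

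Use the coframe $(\lambda_-,\operatorname{Re}\omega,\operatorname{Im}\omega)$, where $\omega=z_1d\bar z_2-\bar z_2dz_1$. Then $\eta$ gives a map $S^3\times[-1,1]\to S^2$ that is constant on the boundary. The preimage of the direction $-\lambda_-$ is the Clifford torus $\{m=u=0\}$. Near this torus,
$$\eta_u=-\lambda_-+2m\lambda_++u\,dm+O(m^2+u^2).$$
So the value is regular, and the normal frame $(\partial_m,\partial_u)$ maps to $(2\lambda_+,dm)$.

This pair is invariant under $(z_1,z_2)\mapsto(e^{i\theta_1}z_1,e^{i\theta_2}z_2)$, whereas $\omega$ is multiplied by $e^{i(\theta_1-\theta_2)}$. Hence the Pontryagin framing differs from $(\partial_m,\partial_u)$ by one full turn along each coordinate circle.

For the framing $(\partial_m,\partial_u)$, Pontryagin's quadratic form vanishes on both circles, because each bounds a meridian disc of a solid torus in $S^3$. For our framing it is therefore 1 on both. The Arf invariant is 1, so the class in $\pi_4(S^2)$ is non-zero [Po]. ∎

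This completes the proof of Theorem A. The rest of the paper proves Theorem B.

## 3. Two preliminary lemmas

**Lemma 3.** *Let $K\cup J$ be a Legendrian Hopf link with linking number $+1$ and $\mathrm{tb}(K)=\mathrm{tb}(J)=1$. If $K$ is non-loose, then $J\simeq K$.*

*Proof.* The knot $J$ is a core of the solid torus $V$ from Lemma 1, and the dividing curves give its framing $+1$. By (ST), $V$ is a standard neighbourhood of $J$. So a Legendrian divide of $\partial V$ is isotopic to both $K$ and $J$. The orientations agree because the linking number is $+1$. ∎

From now on $\xi=\ker\alpha$ is any overtwisted structure on $S^3$. An *overtwisted disc* means a contact embedding of the germ of the standard one. Every overtwisted open set contains one, and each has disjoint copies arbitrarily close to it. Its *class* is its contact isotopy class. We use two theorems of Eliashberg.

**(E)** [El1] Let $N$ be a compact set that has connected complement and contains an overtwisted disc. The inclusion of contact structures equal to $\xi$ near $N$ into plane fields equal to $\xi$ near $N$ is a weak homotopy equivalence.

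**(B)** [El2] A transverse unknot in a tight manifold has $\mathrm{sl}\le-1$.

Parts (a)–(c) of the next lemma are essentially in [Dy]. For (d), compare [Fe].

**Lemma 4.**

(a) *For an overtwisted disc $\Delta$ in an open ball $B$, there is a contactomorphism supported in $B\setminus\Delta$ with $\delta=1$.*

(b) *The stabiliser in $G(\xi)$ of any class is mapped isomorphically to $\mathbb Z/2$ by $\delta$.*

(c) *Disjoint overtwisted discs have the same class.*

(d) *Let $T$ be a transverse unknot with $\mathrm{sl}(T)>0$. The overtwisted discs close to a spanning disc of $T$ all have one class $v(T)$, which depends only on the transverse isotopy class of $T$. Every overtwisted disc disjoint from $T$ has class $v(T)$.*

*Proof.* (a) Take an essential loop of plane fields supported in $B\setminus\Delta$. Apply (E) and Gray stability.

(b) Surjectivity follows from (a). An element of the stabiliser can be made the identity near a disc $\Delta$. By (H) it is smoothly isotopic to the identity relative to $\Delta$. If $\delta=0$, the resulting loop of contact structures contracts by (E). Gray stability then gives a contact isotopy to the identity.

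(c) Let $\Delta_0,\Delta_1$ be the two discs, and choose a third disc $\Delta_2$ disjoint from both. Take a diffeomorphism $f$ that is the identity near $\Delta_2$ and carries the germ $\Delta_0$ to the germ $\Delta_1$.

The plane fields $f^*\xi$ and $\xi$ are homotopic and agree near $\Delta_0\cup\Delta_2$. Since $S^2$ is simply connected, they are homotopic relative to these discs. By (E) and Gray stability we may take $f$ to be a contactomorphism. By (a), applied near $\Delta_2$, we may assume $\delta(f)=0$. Then $f=1$ in $G(\xi)$ by (b).

(d) By (B), every neighbourhood of a spanning disc is overtwisted. The same holds for a disjoint parallel copy of that disc. By (c), the class is therefore well defined, and it is locally constant as the spanning disc moves. All spanning discs of $T$ are isotopic, and one can be chosen to miss any given disc in $S^3\setminus T$. ∎

## 4. Standard facts about spheres

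Spheres are cooriented. Each has an open *lower ball* and an open *upper ball*, and is oriented as the boundary of the lower one. Tightness of either ball is a closed condition on the sphere.

The characteristic vector field $X$ is defined by $\iota_X(\text{area})=\alpha|_S$. "Left" and "right" refer to the direction of $X$.

A zero of $X$ is *positive* or *negative* according to the sign of its divergence. An isolated positive zero is a source, a saddle-node or a saddle, with 0, 1 or 2 incoming orbits respectively [CKS, Lemma 6.3]. Its index is 1 minus that number. Let $i_+$ denote the sum of the indices of the positive zeros. Then
$$i_+(S)=1,\qquad \mathrm{sl}(\partial D)=1-2i_+(D)\tag{1}$$
for any disc $D\subset S$ along whose boundary $X$ points outward.

**Boxes and bumps.** Near a point with $X\ne0$ there is a coordinate box in which $S=\{t=0\}$, $t$ increases upward, and $\xi=\ker(dy+t\,dx)$. Here $X=\partial_x$ on $S$, and left means $y>0$. On a graph $t=f$ the orbits satisfy $dy/dx=-f$. So an upward *bump* shifts an orbit, followed backward, to the left. A downward bump shifts it to the right.

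**Terminology.**

- A *cycle* is a closed orbit, or an embedded circle made of zeros and coherently oriented orbits.
- A *connection* is an orbit that bounds a hyperbolic sector at both ends.
- A *gate* is an orbit from a negative zero to a positive zero, usually called a retrograde connection.
- The *complexity* of $S$ is the number of connections plus the sum of $(\text{multiplicity}-1)$ over all zeros.
- $S$ is *regular* if it has complexity 0 and no cycles.

If $S$ has isolated zeros, no cycles and no gates, its positive zeros and their incoming orbits form a graph $\Gamma(S)$. By (1) this graph has Euler characteristic 1. So it is connected if and only if it is a tree.

**(C) Convexity.** Such a sphere is convex. It has a tight neighbourhood if $\Gamma(S)$ is a tree, and otherwise both of its balls are overtwisted [Gi1, Gi2, Gi3; see also CKS, §6]. A convex sphere in an overtwisted $S^3$ cannot have both balls tight [Co].

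**(X) Crossing** [Gi2, Lemma 2.14]. In a family of spheres moving upward, a gate between hyperbolic saddles splits with non-zero speed. The incoming separatrix of the positive saddle passes from the right to the left of the outgoing separatrix of the negative saddle.

**(G) General position.** For $j\le3$, every member of a generic $j$-parameter family of spheres has complexity at most $j$.

This is the usual transversality argument. A zero of multiplicity $k$ imposes $k-1$ conditions on the parameters. Along each stratum of constant multiplicities the separatrices vary differentiably, and bumps split distinct connections independently. In particular, a generic path of spheres without cycles is regular except at finitely many times, when its complexity is 1.

**(T) Trivial bypasses** [Gi2, Co; Ho2, §1.4]. Consider a generic path of spheres without cycles, with regular ends. If $\Gamma$ is a tree for every regular member, then the lower ball is tight at one end if and only if it is tight at the other. The same holds for the upper ball.

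Indeed, convexity fails only at a gate. A gate corresponds to a bypass, and a bypass between spheres with connected dividing sets is trivial.

**(P) Pivoting** (see [EF, Ho1]). Let two orbits meet at a hyperbolic node. They can be made to form a smooth arc by an arbitrarily $C^0$-small isotopy of $S$, supported in an arbitrarily small disc about the node. Throughout the isotopy, all orbits in that disc are asymptotic to a single hyperbolic node.

For a source, write $\xi=\ker(dz+\frac12r^2d\theta+df)$, with $S=\{z=0\}$ and $f=O(r^2)$. Passing to a graph adds an exact form. Cutting off $f$ slowly in $\log r$ makes the foliation radial near the node. A Hamiltonian isotopy of the punctured disc, homogeneous near the origin, then moves the two orbits to opposite rays. Sinks are symmetric.

## 5. Critical spheres

Call a sphere *critical* if both its balls are tight, and *doubly overtwisted* if neither is. In this section $S$ is critical and has finite complexity.

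By (T) and (C) we have:

**(★)** A generic path of spheres without cycles, from a regular sphere with tight lower ball to one with tight upper ball, contains a regular sphere whose graph is not a tree.

In particular this applies to paths from just below $S$ to just above it, once we exclude cycles.

**Lemma 5.** *$S$ has no cycles.*

*Proof.* Suppose $C$ is a cycle. Make an upward bump on each orbit of $C$. We build a simple closed curve $c$ near $C$ that avoids the zeros and satisfies $\alpha(\dot c)\ge0$.

Pass each saddle on $C$ along an orbit in the hyperbolic sector bounded by $C$. Pass each saddle-node using an orbit in a hyperbolic sector and an arc that crosses orbits of the parabolic sector from right to left. Extend these pieces along orbits up to the boxes. They can be taken arbitrarily close to $C$, and $\alpha(\dot C)>0$ on the bumps. So they can be joined inside the boxes by arcs with $\alpha(\dot c)>0$.

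Perturb $c$ to be positively transverse, and push it, with the sphere, into the upper ball of $S$. By (B) and (1), the disc on its left has $i_+\ge1$.

Downward bumps similarly give a negatively transverse curve whose right disc has $i_+\ge1$. The two curves pass every saddle on the same side, and saddle-nodes have index 0. Hence $i_+(S)\ge2$, contradicting (1). ∎

By the Poincaré–Bendixson theorem, every orbit of $S$ now joins two zeros. Orbits on spheres converging to $S$ subconverge to broken orbits of $S$. It follows that nearby spheres have no cycles either; small cycles near a zero are excluded by its non-zero divergence.

Let $S$ have $k$ gates. The positive zeros and the orbits joining them form a graph, whose components we call *blocks*. A gate belongs to the block in which it ends. A block without gates is a *root*.

A block $Q'$ *feeds* a block $Q$ if some broken orbit starts in $Q'$, passes only through negative zeros, and ends with a gate of $Q$.

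The orbits just to the left of a gate $\gamma$ all start at one positive zero, which we call $\ell(\gamma)$. Define $r(\gamma)$ likewise on the right. Form a graph $\Gamma^\ell$ from the blocks by adding, for each gate $\gamma$, an edge from $\ell(\gamma)$ to the end of $\gamma$. Define $\Gamma^r$ likewise.

**Lemma 6.**

(a) *$\Gamma^\ell$ and $\Gamma^r$ are trees. Hence there are $k+1$ blocks, and each is a tree.*

(b) *The relation "feeds" has no directed cycles. In particular no block feeds itself.*

(c) *There are at least two roots. Hence some block has at least two gates.*

*Proof.* (a) Make an upward bump on each gate. Treat downstream gates first, and make each bump much smaller and narrower than the preceding ones. The new sphere has no gates, and its graph is $\Gamma^\ell$. It is convex, and a small push moves it into the tight upper ball. So $\Gamma^\ell$ is a tree by (C). Downward bumps handle $\Gamma^r$.

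(b) Suppose there is a directed cycle. Allow the edges of blocks to be traversed in both directions, and all other orbits only forward. Then one can return from the end of some gate to its start. A shortest such path gives an embedded circle $C$.

Each maximal run of positive zeros on $C$ is entered through a gate. So $C$ carries equally many vertices and edges, where vertices are positive zeros and edges are their incoming orbits.

The closed disc on the left of $C$ is invariant under the flow, and it contains $\ell(\gamma)$ for each of its gates $\gamma$. Its vertices and edges therefore form a non-empty subgraph of the tree $\Gamma^\ell$, which has Euler characteristic at least 1. The same holds on the right, using $\Gamma^r$. Adding the two counts gives $i_+(S)\ge2$, a contradiction.

(c) By (a) there is a root. Suppose there is only one. We show that $\Gamma(S')$ is connected for every regular $S'$ near $S$, contradicting (★).

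Each block $Q$ has a thin disc neighbourhood $N_Q$ that the flow enters through one short transversal at each gate, and leaves through the rest of the boundary. To build it, treat the zeros in the order given by the flow. Take a small disc at each source, and a thin strip along the incoming orbits of every other zero.

On $S'$, consider the union of these transversals, the zeros in $N_Q$, and their incoming orbits followed back as far as the transversals. The backward flow, stopped at the transversals, pushes $N_Q$ into any neighbourhood of this union. So the union is connected.

If $Q$ is the root, all sources in $N_Q$ are therefore joined in $\Gamma(S')$. Otherwise each source in $N_Q$ is joined to an edge that enters through a transversal. This edge is close to a broken orbit through a gate of $Q$. So it starts near a block strictly earlier than $Q$ in the order given by (b). By induction, every source is joined to the root. ∎

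Thus a critical sphere has complexity at least 2. Call it *simple* if its complexity is exactly 2.

The next proposition describes the spheres near $S$. In it the blocks persist on nearby spheres $S'$, and each gate continues as an incoming separatrix. We call this separatrix the *edge at the gate*. It *lands* where its backward limit lies. In the proof, a block may be merged with another to which it is always attached.

**Proposition 7.** *Let $S$ be critical of complexity at most 3. Either no simple sphere is close to $S$, or the following holds after possibly reversing the coorientation of $\xi$.*

*There are gates $\gamma_1,\gamma_2$ of a block $Q$, and roots $P_0,P_1$. On each regular $S'$ near $S$, following gates backward from $\gamma_i$ leads to a root $P_{c_i}$, where $c_i\in\{0,1\}$. These "colours" have three properties.*

(i) *$\Gamma(S')$ is a tree if and only if $c_1\ne c_2$.*

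(ii) *We have $\ell(\gamma_2)\in P_0$ and $r(\gamma_2)\in P_1$, and the edge at $\gamma_2$ lands in $P_{c_2}$. In a generic path, $c_2$ changes only when this edge is a connection, and then $c_1$ does not change.*

(iii) *In a generic upward path, $c_1$ is non-decreasing and $c_2$ is non-increasing.*

*If $S$ is simple, the second alternative holds and no reversal is needed.*

*Proof.* By Lemma 6 there are two or three gates.

**Two gates.** There is at most one further degeneracy. Reversing the coorientation exchanges the signs of the zeros. So we may assume that all positive zeros are hyperbolic and that no connection joins two of them.

The blocks then persist. By Lemma 6 they are a block $Q$ with both gates and two roots $P_0,P_1$. Choose short transversals $\tau_i$ to the gates. On a nearby sphere $S'$, let $H$ be the tree formed by $Q$, the two transversals, and the separatrix segments joining them to $Q$.

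No backward orbit from $\tau_i$ returns or converges to $H$, provided the $\tau_i$ are short and $S'$ is close to $S$. Otherwise a limiting broken orbit would contradict Lemma 6(b). So the colours are defined and (i) holds. In a generic path, $c_i$ changes only when the edge at $\gamma_i$ is a connection.

Give a point of $\tau_1\cup\tau_2$ colour $j$ if its orbit starts in $P_j$. In the disc $S'\setminus H$, the two roots together with their coloured orbit segments form disjoint connected sets. Hence the colours cannot alternate $0,1,0,1$ around the boundary of this disc.

The ends of the transversals occur in the cyclic order $r_1,\ell_1,r_2,\ell_2$. By Lemma 6(a), after naming the roots suitably, their colours are $0,0,1,1$ or $0,1,1,0$.

In the first case each transversal has a single colour. Then all nearby graphs are trees, contrary to (★).

In the second case the colour changes exactly once along each transversal, and (ii) follows. When $c_i$ changes, the connection starts at a negative saddle, because both sides of a separatrix leaving a positive saddle of $P_j$ have colour $j$. Now (X) gives (iii).

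**Three gates.** All zeros are hyperbolic and there are no other connections. Put $x_i=0$ or $1$ according as the edge at $\gamma_i$ passes to the right or left of the negative saddle. It then lands at $r(\gamma_i)$ or $\ell(\gamma_i)$ respectively.

By (X), each $x_i$ is non-decreasing in upward paths. Bumps realise every edge path in the cube $\{0,1\}^3$. By (★), no edge path from $000$ to $111$ consists entirely of trees. Lemma 6 leaves two configurations.

*One block $Q$ has three gates, and there are three roots.* Both $r$ and $\ell$ give bijections from the gates to the roots. If they differ at every gate, only $000$ and $111$ are trees. Then no simple sphere is nearby, since by Lemma 6(a) it would give two trees on one face of the cube. Otherwise the bijections agree at some gate, say $\gamma_3$. Merge that root with $Q$.

*A block $Q$ has gates $\gamma_1,\gamma_2$, a block $R$ has gate $\gamma_3$, and there are two roots.* By Lemma 6(b) the colours are defined and (i) holds. If $R$ does not feed $Q$, it does not affect the colours. If $R$ feeds $Q$, then only roots feed $R$. If just one root does, merge $R$ with it.

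In the cases treated so far that have colours, $c_i$ depends only on $x_i$. Name the roots so that $(c_1,c_2)=(0,1)$ at $000$. The colours at $111$ must be $(1,0)$, since otherwise every vertex of the cube is a tree. So $c_1=x_1$ and $c_2=1-x_2$, as required.

In the remaining case both roots feed $R$, and $R$ feeds $Q$. Name the roots so that the edge at $\gamma_3$ lands in $P_{x_3}$. Each landing of $\gamma_1$ or $\gamma_2$ then has colour $0$, $1$ or $x_3$. Number these two gates so that $(c_1,c_2)=(0,1)$ at $000$. Then $r(\gamma_2)\in P_1$.

At $111$ one colour is $0$, so $\ell(\gamma_1)$ or $\ell(\gamma_2)$ lies in $P_0$. If $\ell(\gamma_1)$ did, then $000,100,101,111$ would all be trees. Hence $\ell(\gamma_2)\in P_0$ and $c_2=1-x_2$. Finally, $c_1$ is a function of $(x_1,x_3)$ with values 0 at $(0,0)$ and 1 at $(1,1)$. Every such function is non-decreasing. ∎

**The side function.** Suppose the second alternative holds. A regular sphere with colours $(0,1)$ keeps these colours as we move it down below $S$. By (T) its lower ball is tight. Likewise, colours $(1,0)$ imply a tight upper ball. So a regular sphere near $S$ is doubly overtwisted exactly when $c_1=c_2$.

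Being doubly overtwisted is an open condition, and the two colours never change simultaneously in a generic path. Hence the common colour extends to a locally constant function
$$\sigma\colon\{\text{doubly overtwisted spheres near }S\}\to\{0,1\}.$$

For a simple sphere we call $\sigma=0$ and $\sigma=1$ its two *sides*. We also have:

**(★★)** A sphere near a simple sphere is critical if and only if both gates persist.

Necessity is Lemma 6(c). Conversely, a sphere with both gates is a limit of spheres with colours $(0,1)$, and also of spheres with colours $(1,0)$. So both its balls are tight.

## 6. The knot of a simple sphere

Let $S$ be simple. Its two gates end in one block. By Lemma 6 for the opposite coorientation, they also start in one tree of negative zeros. The gates and the paths joining them in these two trees form an embedded circle, which is smooth except at nodes.

Use (P) to make this circle a smooth Legendrian unknot $K(S)$. The sphere remains simple during the isotopy, by (★★) and because criticality is a closed condition.

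The knot is invariant under the flow, and the orbits on the two sides of $\gamma_2$ come from different roots. So $K(S)$ separates $P_0$ from $P_1$. Let $K^j(S)$ be $K(S)$ oriented as the boundary of the disc containing $P_j$.

**Lemma 8.** *We have $\mathrm{tb}(K(S))=1$. The positive transverse push-off of $K^j(S)$ has $\mathrm{sl}=1$ and lies on a nearby sphere on side $j$.*

*Proof.* Along the knot, choose an upward vector field $Z$ as follows. It equals $\partial_t+x\partial_y$ in a box on each gate. Elsewhere $\alpha(Z)>0$ on the arc through the positive zeros, and $\alpha(Z)<0$ on the other arc. Then $Z$ gives the Seifert framing. The contact framing makes a positive half-turn relative to $Z$ in each box, so $\mathrm{tb}=1$.

The push-off of $K^j(S)$ is $C^\infty$-close to the knot, so it lies on a nearby regular sphere $S'$. There it bounds a disc $D$ that contains $P_j$, misses $P_{1-j}$, and has $X$ pointing outward. The positive zeros in $D$ and their incoming orbits form a non-empty subgraph of $\Gamma(S')$.

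The graph $\Gamma(S')$ has at most one circuit. Hence $i_+(D)\ge0$, and $\mathrm{sl}\le1$ by (1). The self-linking numbers for $j=0$ and $j=1$ add up to $2\,\mathrm{tb}=2$, so both equal 1. Therefore $D$ contains a circuit of $\Gamma(S')$, which forces $c_1=c_2=j$. ∎

**Lemma 9.** *Let $S$ satisfy the second alternative of Proposition 7. For every simple $S'$ sufficiently near $S$, the function $\sigma$ of $S$ distinguishes the two sides of $S'$. With the sides so labelled, the knots $K^0(S')$ are either all loose or all Legendrian isotopic.*

The proof applies to any sufficiently small smoothing. Taking $S'=S$, it also shows that $K^0(S)$ is independent of the smoothing in the same sense.

*Proof.* By Lemma 8, reversing the coorientation reverses all the knots $K^0(S')$ at once. So we may use the coorientation supplied by Proposition 7.

Regular spheres just below $S'$ have colours $(0,1)$, and those just above have colours $(1,0)$. By (ii), the edge at $\gamma_2$ is a gate of $S'$. Its left and right neighbours come from $P_0$ and $P_1$. So the two roots of $S'$ contain $P_0$ and $P_1$ respectively, and its side function agrees with $\sigma$.

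We construct one knot $J$ with $\mathrm{tb}(J)=1$ that forms a positive Hopf link with every $K^0(S')$. This suffices. If one $K^0(S')$ is non-loose, Lemma 3 makes it isotopic to $J$. Then $J$ is non-loose, and Lemma 3 applies to all the others.

*Construction of $J$.* Take a narrow box on $\gamma_2$, and let $p_r=(0,-\rho)$ and $p_\ell=(0,\rho)$ in its $(x,y)$-coordinates. Their orbits come from $r(\gamma_2)$ and $\ell(\gamma_2)$.

Choose regular spheres $S_-$ below $S$ and $S_+$ above $S$. Take them very close to $S$ and equal to $\{t=\pm\varepsilon\}$ in the box. Their colours are $(0,1)$ and $(1,0)$.

On $S_-$, let $A_-$ run from $p_r$ backward to its source, then through the tree $\Gamma(S_-)$ to the source of $p_\ell$, and then forward to $p_\ell$. Define $A_+$ on $S_+$ in the same way, from $p_\ell$ to $p_r$.

By (ii), both embedded arcs traverse the edge at $\gamma_2$ in the forward direction. By Lemma 6(b), and because the box is narrow, no other part of their interiors meets the transversal $x=0$ in the box.

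Join the two arcs by the vertical Legendrian segments over $p_\ell$ and $p_r$. Round the four corners and apply (P) at the sources. The result is $J$.

*The link type.* Each half of $J$ is a boundary-parallel arc in a ball, so $J$ is an unknot. Let $S'$ be simple and much closer to $S$ than $S_\pm$ are. Then $J$ meets $S'$ only over $p_\ell$, going up, and over $p_r$, going down. The orbits of these two points come from $P_0$ and $P_1$.

So the disc in $S'$ with oriented boundary $K^0(S')$ meets $J$ exactly once, positively. The two knots form a positive Hopf link.

*The framing.* Extend $Z=\partial_t+\partial_y$ from the box to an upward vector field near $S$. It is transverse to $\xi$ in the box. The arcs $A_\pm$ contain no negative zeros, so along them $Z$ deforms through upward vectors to a field with $\alpha(Z)>0$. Thus $Z$ gives the contact framing of $J$.

It follows that $\mathrm{tb}(J)$ is the writhe of the projection of $J$ to $S$ along $Z$. This is the intersection number $a_+\cdot a_-$ of the projected arcs.

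In the box the projection is $(x,y,t)\mapsto(x,y-t)$. Therefore:

- $a_-$ runs from $(0,-\rho+\varepsilon)$ to $(0,\rho+\varepsilon)$;
- $a_+$ runs from $(0,\rho-\varepsilon)$ to $(0,-\rho-\varepsilon)$.

Both arcs leave and arrive through $x<0$. Each crosses the $y$-axis once near the origin, in the direction of increasing $x$.

Close $a_-$ by the segment $s$ running down the $y$-axis. Shorten $a_+$ slightly and close it by a straight segment in $x<0$. This segment misses $s$ and meets $a_-$ twice, with opposite signs. Closed curves on a sphere have intersection number zero, so
$$\mathrm{tb}(J)=a_+\cdot a_-=-\,a_+\cdot s=-\det(\partial_x,-\partial_y)=1.\qquad∎$$

## 7. Proof of Theorem B

### Sweepouts and the wall

Let $h=\operatorname{Im}(z_1-z_2)/\sqrt2$. A diffeomorphism $F\in\mathrm{Diff}^+(S^3)$ gives a *sweepout* by the spheres $S_t=F(h^{-1}(t))$, $-1<t<1$.

There are $T_-,T_+\in(-1,1)$ such that the lower ball is overtwisted exactly for $t>T_-$, and the upper ball exactly for $t<T_+$. We have $T_-\le T_+$, since otherwise a convex sphere between these levels would contradict (C).

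The *wall* is the set of sweepouts with $T_-=T_+$. A sweepout on the wall has exactly one critical sphere. For nearby sweepouts, $T_-$ and $T_+$ are both close to its level, because slightly smaller balls remain inside the two tight balls.

Off the wall, the spheres with $T_-<t<T_+$ are doubly overtwisted. In particular the wall is closed. By Lemma 4(c), all overtwisted discs disjoint from one of these spheres have the same class $v(F)$. This class is locally constant in $F$, and $v(gF)=g\,v(F)$ for contactomorphisms $g$.

Suppose a sweepout has a simple critical sphere. By (X), on nearby sweepouts the two gates occur at smoothly varying times $t_1$ and $t_2$. By (★★), the wall is locally $\{t_1=t_2\}$. Bumps show that this is a smooth hypersurface, and $\sigma$ distinguishes its two sides.

Call a path of sweepouts *good* if its ends are off the wall and it meets the wall only at simple spheres, transversely. By (G), any path with ends off the wall can be perturbed to a good one.

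To a crossing that starts on side $j$ of a simple sphere $S$, attach the knot $K=K^j(S)$. Write $v(K)$ for the class of its positive transverse push-off. By Lemmas 8 and 4(d),
$$\text{the crossing changes } v(F) \text{ from } v(K) \text{ to } v(\bar K).\tag{2}$$
The smoothing of $K$ only moves the sweepout along the smooth part of the wall, so it does not alter these classes. If $K$ is loose, both push-offs miss one overtwisted disc, and $v(K)=v(\bar K)$.

If $\xi$ is not isotopic to $\xi_{-1}$, all unknots are loose by (EF). Then $v(F)$ is the same for all $F$ off the wall, and $G(\xi)$ stabilises it. Lemma 4(b) gives $G(\xi)=\mathbb Z/2$.

From now on $\xi=\xi_{-1}$.

### The model crossing

Parametrise $\{h=0\}$ by the unit sphere in $\mathbb R^3$, setting
$$z_1=(x+w+iy)/\sqrt2,\qquad z_2=(x-w+iy)/\sqrt2.$$
The form $\alpha_{-1}$ restricts to
$$-4xyw\,dx+w(4x^2-1)\,dy+y\,dw.$$
It has six zeros:

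- two saddles $(\pm1,0,0)$, with linear part $3w\,dy+y\,dw$;
- four nodes $(\pm\frac12,0,\pm\frac{\sqrt3}2)$, with linear part proportional to $3(x-x_0)\,dy-2y\,dx$.

The circles $y=0$ and $L=\{w=0\}$ are invariant. So the only connections are the two halves of $L$. The sphere is critical because it contains the non-loose knot $L$. It is therefore simple, and its knot is $L$.

Thus the identity lies on the smooth part of the wall. Choose $F_0$ near it, on the side that gives $L$ its chosen orientation. Put $v_0=v(F_0)=v(L)$.

On this sphere $\psi(x,y,w)=(x,-y,-w)$, which exchanges the two roots. So $\psi F_0\psi^{-1}$ lies on the other side of the wall. Also, $\psi$ is joined to the identity by rotations preserving $h$. Hence $\psi F_0\psi^{-1}$ is joined to $\psi F_0$ without changing the spheres. We obtain:

**(3)** There is a good path from $F_0$ to $\psi F_0$ with exactly one crossing, whose knot is $L$.

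Choose a doubly overtwisted sphere of $F_0$. By Lemma 4(a), there is a contactomorphism $\varphi$ supported in its upper ball with $\delta(\varphi)=1$. It fixes $v_0$, so by Lemma 4(b) the stabiliser of $v_0$ is $\{1,\varphi\}$.

By (H), $\varphi$ is smoothly isotopic to the identity within that ball. This isotopy keeps the doubly overtwisted sphere fixed. We obtain:

**(4)** There is a path from $F_0$ to $\varphi F_0$ that misses the wall.

### The two involutions generate

Let $G'=\langle\varphi,\psi\rangle$, and follow any good path starting at $F_0$. We claim that $v(F)$ stays in $G'v_0$.

A crossing with a loose knot does not change the class. Any other crossing has knot $fL$ for some $f\in G(\xi_{-1})$, by (EF). By (2) it changes the class from $fv_0$ to $f\psi v_0$. If $fv_0\in G'v_0$, then $f\in G'$, because $G'$ contains the stabiliser of $v_0$. So $f\psi v_0\in G'v_0$, which proves the claim.

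Applying this to a path from $F_0$ to $gF_0$ gives $gv_0\in G'v_0$, and hence $g\in G'$.

### There are no further relations

Give a Legendrian unknot with $\mathrm{tb}=1$ the weight
$$\operatorname{wt}(K)=\begin{cases}(-1)^{\delta(g)}&\text{if }K\simeq gL,\\[2pt] 0&\text{if }K\text{ is loose.}\end{cases}$$
By Theorem A this is well defined, and
$$\operatorname{wt}(\bar K)=-\operatorname{wt}(K),\qquad \operatorname{wt}(gK)=(-1)^{\delta(g)}\operatorname{wt}(K).$$
For a good path, let $\mu$ be the sum of the weights of its crossing knots.

**Lemma 10.** *$\mu$ vanishes on every good loop.*

*Proof.* Let $F$ be a sweepout whose spheres have complexity at most 3. We first show that $\mu$ vanishes on good loops near $F$.

This is clear if $F$ is off the wall, or if no simple sphere is close to its critical sphere. Otherwise $\sigma$ defines a locally constant function on nearby sweepouts off the wall. By Lemma 9 every crossing changes $\sigma$. All crossings from 0 to 1 have one weight, and all crossings from 1 to 0 have the opposite weight. So the sum around a loop is zero.

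By (G), a null-homotopic good loop bounds a disc of such sweepouts. Triangulate the disc finely. Move the vertices off the wall and make the edges good. Summing over the triangles gives $\mu=0$.

Finally, $\pi_1\mathrm{Diff}^+(S^3)=\mathbb Z/2$ by (H). So $2\mu=0$ on every good loop, and $\mu$ is an integer. ∎

Let $\mu(g)$ be the value on any good path from $F_0$ to $gF_0$. A contact isotopy of $g$ produces no crossings, so $\mu$ is a function on $G(\xi_{-1})$. Concatenating a path for $g$ with the $g$-image of a path for $f$ gives
$$\mu(gf)=\mu(g)+(-1)^{\delta(g)}\mu(f).$$
Therefore $G(\xi_{-1})$ acts on $\mathbb Z$ by
$$g\cdot n=\mu(g)+(-1)^{\delta(g)}n.$$

By (3) and (4),
$$\psi\cdot n=1-n,\qquad \varphi\cdot n=-n.$$
So $\psi\varphi$ acts as $n\mapsto n+1$ and has infinite order. A group generated by two involutions whose product has infinite order is $\mathbb Z/2*\mathbb Z/2$.

This proves Theorem B. With Theorem A it gives the Corollary. ∎

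## References

[CKS] Yu. Chekanov, O. van Koert, F. Schlenk, *Minimal atlases of closed contact manifolds*, arXiv:0807.3047.

[Co] V. Colin, *Chirurgies d'indice un et isotopies de sphères dans les variétés de contact tendues*, C. R. Acad. Sci. Paris 324 (1997).

[Dy] K. Dymara, *Legendrian knots in overtwisted contact structures on $S^3$*, Ann. Global Anal. Geom. 19 (2001).

[El1] Y. Eliashberg, *Classification of overtwisted contact structures on 3-manifolds*, Invent. Math. 98 (1989).

[El2] Y. Eliashberg, *Contact 3-manifolds twenty years since J. Martinet's work*, Ann. Inst. Fourier 42 (1992).

[EF] Y. Eliashberg, M. Fraser, *Topologically trivial Legendrian knots*, J. Symplectic Geom. 7 (2009).

[Et] J. Etnyre, *On knots in overtwisted contact structures*, Quantum Topol. 4 (2013).

[EMM] J. Etnyre, H. Min, A. Mukherjee, *Non-loose torus knots*, arXiv:2206.14848.

[FFPS] D. Farias, E. Fernández, F. Presas, G. Sánchez-Arellano, *Convex disks with Legendrian boundary in overtwisted contact 3-manifolds*, arXiv:2501.09232.

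[Fe] E. Fernández, *Strongly overtwisted contact 3-manifolds*, arXiv:2402.08204.

[FMP] E. Fernández, J. Martínez-Aguinaga, F. Presas, *Spaces of tight contact structures in dimension 3*, arXiv:2012.14948.

[Gi1] E. Giroux, *Convexité en topologie de contact*, Comment. Math. Helv. 66 (1991).

[Gi2] E. Giroux, *Structures de contact en dimension trois et bifurcations des feuilletages de surfaces*, Invent. Math. 141 (2000).

[Gi3] E. Giroux, *Structures de contact sur les variétés fibrées en cercles au-dessus d'une surface*, Comment. Math. Helv. 76 (2001).

[GM] E. Giroux, P. Massot, *On the contact mapping class group of Legendrian circle bundles*, Compos. Math. 153 (2017).

[Ha] A. Hatcher, *A proof of the Smale conjecture*, Ann. of Math. 117 (1983).

[Ho1] K. Honda, *On the classification of tight contact structures I*, Geom. Topol. 4 (2000).

[Ho2] K. Honda, *Gluing tight contact structures*, Duke Math. J. 115 (2002); arXiv:math/0102029.

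[Ma] P. Massot, *Topological methods in 3-dimensional contact geometry*, arXiv:1303.1063.

[Mi] H. Min, *The contact mapping class group and rational unknots in lens spaces*, arXiv:2207.03590.

[Po] L. Pontryagin, *Smooth manifolds and their applications in homotopy theory*, Amer. Math. Soc. Transl. (2) 11 (1959).

[Vo] T. Vogel, *Non-loose unknots, overtwisted discs, and the contact mapping class group of $S^3$*, Geom. Funct. Anal. 28 (2018); arXiv:1612.06557.

Section numbers in citations refer to the arXiv versions where these exist.
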